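\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\ot}{\leftarrow}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\de}{de}
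\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Equivalence of Graphical Continuous Lyapunov Models\\ with Feedback Cycles and Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all directed graphs that define the same graphical continuous Lyapunov model as a given simple graph. The given graph may have cycles, and the volatility matrix may be any positive definite matrix. The equivalent graphs arise by flipping or doubling, independently of one another, the edges that pass a graphical test. This solves a problem of Am\'endola, Boege, Hollering and Misra, who characterized equivalence for acyclic graphs with uncorrelated noise. Their criterion in terms of 4-node subgraphs remains true under correlated noise, but with cycles no bounded subgraph size suffices. Equivalence can nevertheless be tested in polynomial time whenever one of the two graphs is simple. When both graphs may contain 2-cycles, we show that the problem is coNP-hard.
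\end{abstract}

\section{Introduction}

Many dynamical systems can be measured only once, after they have reached equilibrium. Fitch \cite{Fitch} and Varando and Hansen \cite{VH} proposed to model such data by the stationary distribution of an Ornstein--Uhlenbeck process
\[
 \mathrm d\mathbb X(t)=M\,\mathbb X(t)\,\mathrm dt+C^{1/2}\,\mathrm d\mathbb W(t).
\]
Here $\mathbb W$ is a Brownian motion in $\rr^n$, the \emph{volatility matrix} $C$ is positive definite, and the \emph{drift matrix} $M$ is stable, meaning that its eigenvalues have negative real parts. The stationary distribution is a centered Gaussian whose covariance matrix $\Sigma$ solves the Lyapunov equation
\begin{equation}\label{eq:lyap}
 M\Sigma+\Sigma M^T+C=0 .
\end{equation}
A directed graph $\cg$ specifies which entries of $M$ may be non-zero, and the resulting covariance matrices form the \emph{graphical continuous Lyapunov model} (GCLM) of $\cg$.

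A main reason to use these models is that they accommodate feedback. Dettling, Homs, Am\'endola, Drton and Hansen \cite{DHADH} proved that $\Sigma$ determines $M$ whenever the graph is known and \emph{simple}, that is, free of 2-cycles. Longer cycles are allowed and $C$ is arbitrary. Later work on recovering the drift treats certain graphs with 2-cycles \cite{GS}, non-Gaussian noise \cite{RH} and nonlinear drifts \cite{SD}.

To learn the graph itself, one has to know which graphs define the same model. Am\'endola, Boege, Hollering and Misra \cite{ABHM} answered this for directed acyclic graphs (DAGs) and diagonal $C$. Two DAGs are equivalent exactly when they have the same skeleton and equivalent induced subgraphs on four nodes, and exactly when they are connected by flips of so-called super-covered edges. These results parallel the theorems of Verma and Pearl \cite{VP} and Chickering \cite{Chickering} on Bayesian networks. The extension to simple cyclic graphs and to correlated noise is posed as a problem in \cite[Section~5.3]{ABHM}, and to our knowledge it has remained open. The recent structural results of \cite{LR} concern a different model, with discrete time and non-Gaussian noise.

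\subsection*{Summary of the Main Contributions}

We solve both parts of this problem at once. Given a simple graph $\cg$ and any positive definite $C$, we single out the \emph{$C$-reversible} edges of $\cg$ by a condition on their ancestors and descendants. A graph, simple or not, has the same model as $\cg$ if and only if it arises from $\cg$ by flipping some of these edges and turning others into 2-cycles. The answer depends on $C$ only through its zero pattern, and it contains both characterizations of \cite{ABHM}.

The proof in \cite{ABHM} rests on a computed classification of the DAGs on four nodes. No finite classification of induced subgraphs can work here: for every $n\ge5$ there are two inequivalent simple graphs on $n$ nodes all of whose proper induced subgraphs are equivalent. Instead we let single coordinates of the process evolve infinitely fast, which contracts long treks and separates off correlated noise. We combine this with a second-order expansion for graphs with one missing edge. No computer calculation is used.

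One would like to drop simplicity for both graphs. We show that no efficiently checkable criterion can do so unless $\mathrm P=\mathrm{NP}$, because the equivalence problem then becomes coNP-hard.

\subsection*{Outline}

Section~\ref{sec:model} sets up the models and the linear algebra behind them. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:discussion} describes what they leave open.

\section{Graphical Continuous Lyapunov Models}\label{sec:model}

\subsection{Definition of the Model}

All graphs $\cg=(V,E)$ are directed, have $n=|V|$ vertices and contain every self-loop. We write $\rr^E$ for the space of $V\times V$ matrices $M$ such that $m_{ji}=0$ whenever $i\to j\notin E$, and say that such matrices are \emph{supported on} $\cg$. Let $\PD_n$ be the cone of positive definite matrices.

\begin{definition}
For $C\in\PD_n$, the GCLM of $\cg$ is
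\[
 \cm_{\cg,C}=\{\Sigma\in\PD_n : M\Sigma+\Sigma M^T+C=0\text{ for some }M\in\rr^E\}.
\]
Two graphs on $V$ are \emph{equivalent} if their models are equal.
\end{definition}

By Lyapunov's theorem, a matrix $M$ as in the definition is automatically stable, and each stable $M$ yields exactly one $\Sigma$. We fix $C$ and write $\cm_\cg$ when no other volatility matrix is in play. An induced subgraph $\cg[U]$ always carries the principal submatrix $C_U$, and $\cg-q$ stands for $\cg[V\setminus\{q\}]$.

From now on, ``edge'' means an edge other than a self-loop, and loops are ignored when we speak of parents, children and cycles. The \emph{skeleton} is the set of adjacent pairs. A \emph{tournament} is a simple graph in which all pairs are adjacent. The sets $\an(v)$ and $\de(v)$ of ancestors and descendants include $v$. For an edge $e=a\to b$ we put
\[
 \bar e=b\to a,\qquad \an(e)=\an(a)\cup\an(b),\qquad \de(e)=\de(a)\cup\de(b),\qquad \one_e=\ee_b\ee_a^T,
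\]
where the $\ee_i$ are the standard unit vectors. Block diagonal matrices are written with $\oplus$.

\subsection{Treks and Marginal Independence}

A \emph{$C$-trek} between $u\ne v$ consists of two directed paths $u\ot\cdots\ot i$ and $j\to\cdots\to v$, possibly of length zero, such that one of the following holds:
\begin{itemize}
\item $i=j$, and the paths have no other common vertex;
\item the paths are disjoint and $c_{ij}\neq0$.
\end{itemize}
We call $i$ and $j$ the \emph{tops}, and regard the trek as one path from $u$ to $v$. Every segment of a $C$-trek is again a $C$-trek. Since $c_{ii}>0$, a $C$-trek between $u$ and $v$ exists if and only if the submatrix $C_{\an(u),\an(v)}$ is non-zero. The next fact is due to Hansen \cite[Proposition~2.3]{Hansen}.

\begin{lemma}\label{lem:indep}
If $\cg$ has no $C$-trek between $u$ and $v$, then $\sigma_{uv}=0$ for all $\Sigma\in\cm_\cg$.
\end{lemma}

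\begin{proof}
Let $A=\an(u)$ and $B=\an(v)$. No edge enters $A$ or $B$ from outside. Hence $M_A$ and $M_B$ are stable and $M_A\Sigma_{A,B}+\Sigma_{A,B}M_B^T=-C_{A,B}=0$. This Sylvester equation forces $\Sigma_{A,B}=0$.
\end{proof}

\subsection{Drift Matrices with the Same Covariance}

For $\Sigma\in\PD_n$ define
\[
 \sk(\Sigma)=\{\Delta:\Delta\Sigma+\Sigma\Delta^T=0\}=\{\Sigma W: W^T=-W\},\qquad
 \cl_\cg(\Sigma)=\rr^E+\sk(\Sigma).
\]
Two solutions of \eqref{eq:lyap} with the same $\Sigma$ differ by an element of $\sk(\Sigma)$. So if $M$ is \emph{any} matrix which solves \eqref{eq:lyap} together with $\Sigma$, then
\begin{equation}\label{eq:member}
 \Sigma\in\cm_\cg\iff M\in\cl_\cg(\Sigma).
\end{equation}
The space $\cl_\cg(\Sigma)$ does not involve $C$. For every positive diagonal matrix $D$ we have
\begin{equation}\label{eq:scale}
 \cl_\cg(D\Sigma D)=D\,\cl_\cg(\Sigma)\,D^{-1},\qquad \cm_{\cg,DCD}=D\,\cm_{\cg,C}\,D .
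\end{equation}

\section{Main Results}\label{sec:main}

Throughout this section $C\in\PD_n$ is arbitrary.

\begin{definition}\label{def:rev}
An edge $e$ of a simple graph is \emph{$C$-reversible} if
\begin{enumerate}
\item[(R1)] any two distinct vertices $x\in\an(e)$ and $y\in\de(e)$ are adjacent, and
\item[(R2)] $C_{\an(v),\an(e)}=0$ for every vertex $v\notin\an(e)\cup\de(e)$.
\end{enumerate}
\end{definition}

Condition (R2) says that no $C$-trek joins such a vertex $v$ to an endpoint of $e$. For diagonal $C$ it says that $v$ and $e$ have no common ancestor.

\begin{theorem}\label{thm:main}
Let $\cg$ be a simple graph and let $\hh$ be any graph on the same vertices. Then $\cm_{\cg,C}=\cm_{\hh,C}$ if and only if the two graphs have the same skeleton and every edge of $\hh$ that is not in $\cg$ equals $\bar e$ for a $C$-reversible edge $e$ of $\cg$.
\end{theorem}

\begin{example}
Every edge of a tournament is $C$-reversible. A strongly connected simple graph that is not a tournament has no $C$-reversible edge, so no other graph has the same model. In the graph with edges $1\to2$, $1\to4$, $2\to4$ and $3\to4$, the edge $1\to2$ is $C$-reversible exactly when $c_{13}=c_{23}=0$, and the other edges never are.
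\end{example}

\begin{corollary}\label{cor:count}
A simple graph $\cg$ with $k$ $C$-reversible edges is equivalent to exactly $3^k$ graphs, of which $2^k$ are simple. In particular, $\cg$ is determined by its model if and only if $k=0$. Given $\cg$ and the zero pattern of $C$, one can compute the $C$-reversible edges, and test equivalence with any other graph, in time $O(n^4)$.
\end{corollary}

For DAGs and diagonal $C$, the following two statements are the main theorems of \cite{ABHM}.

\begin{corollary}\label{cor:flips}
Let $\cg$ and $\hh$ be equivalent simple graphs that differ in the orientation of $\delta$ edges. If these edges are flipped one at a time, in any order, then each of the $\delta$ steps flips a $C$-reversible edge and preserves the model. If $\cg$ and $\hh$ are DAGs, the order can be chosen so that all intermediate graphs are DAGs and each flipped edge $e=a\to b$ has $\an(e)\cap\de(e)=\{a,b\}$ at the time of its flip.
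\end{corollary}

For diagonal $C$, the $C$-reversible edges of a DAG with $\an(e)\cap\de(e)=\{a,b\}$ are precisely the super-covered edges of \cite{ABHM}.

\begin{corollary}\label{cor:four}
A DAG $\cg$ and a simple graph $\hh$ are equivalent if and only if $\cg[U]$ and $\hh[U]$ are equivalent for all $U\subseteq V$ with $|U|\le4$.
\end{corollary}

Without acyclicity, no number can take the place of four.

\begin{theorem}\label{thm:nonlocal}
For every $n\ge5$ there are simple graphs $\cg$ and $\hh$ on $n$ vertices such that, for every $C$, we have $\cm_{\cg}\ne\cm_{\hh}$ but $\cm_{\cg[U]}=\cm_{\hh[U]}$ for all $U\subsetneq V$.
\end{theorem}

Theorem~\ref{thm:main} also has a consequence for parameter identifiability. A graph is \emph{generically identifiable} if almost every stable $M\in\rr^E$ is determined by its covariance matrix. For graphs with 2-cycles, a necessary condition is given in \cite{DHADH}, and a sufficient one for diagonal $C$ in \cite[Theorem~1]{GS}. The latter asks each 2-cycle to have a private neighbor that is adjacent to just one of its ends. For a single 2-cycle we obtain the exact criterion.

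\begin{corollary}\label{cor:twocycle}
Let $e$ be an edge of a simple graph $\cg$. The graph obtained by adding $\bar e$ to $\cg$ is generically identifiable if and only if $e$ is not $C$-reversible.
\end{corollary}

Finally, the one remaining hypothesis in Theorem~\ref{thm:main} cannot be removed at reasonable cost.

\begin{theorem}\label{thm:hard}
It is coNP-hard to decide whether two directed graphs $\cg$ and $\hh$ satisfy $\cm_{\cg,I}=\cm_{\hh,I}$. This holds even if $\cg$ has exactly one non-adjacent pair and $\hh$ is $\cg$ plus one edge. The same reduction works with any $C\in\PD_n$ in place of the identity matrix $I$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:tools} introduces the limit on which the necessity proofs rely. Section~\ref{sec:treks} uses it to obtain the skeleton condition and the tool for (R2). Section~\ref{sec:almost} derives (R1), and Section~\ref{sec:suff} proves sufficiency. The results are assembled in Section~\ref{sec:assemble}. The hardness proof in Section~\ref{sec:hard} can be read independently.

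\subsection{Techniques for Comparing Models}\label{sec:tools}

Part (1) of the next lemma, and the trace argument for it, are from \cite{DHADH}.

\begin{lemma}\label{lem:basic}
Let $\cg=(V,E)$ be simple.
\begin{enumerate}
\item[(1)] $\rr^E\cap\sk(\Sigma)=0$ for all $\Sigma\in\PD_n$, so $\dim\cl_\cg(\Sigma)=|E|+\binom n2$. For a tournament, $\cl_\cg(\Sigma)=\rr^{n\times n}$ and $\cm_\cg=\PD_n$.
\item[(2)] The set of pairs $(\Sigma,M)$ with $M\in\cl_\cg(\Sigma)$ is closed in $\PD_n\times\rr^{n\times n}$.
\item[(3)] If $\hh$ is simple with as many edges as $\cg$ and $\cm_\cg\subseteq\cm_\hh$, then $\cm_\cg=\cm_\hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta\in\rr^E$, then $\tr\Delta^2=\sum_i\Delta_{ii}^2\ge0$. If $\Delta\in\sk(\Sigma)$ is non-zero, then $\Sigma^{-1/2}\Delta\Sigma^{1/2}$ is skew-symmetric, so $\tr\Delta^2<0$. This proves the first claim of (1). The others follow by counting dimensions and applying \eqref{eq:member} to $M=-\frac12C\Sigma^{-1}$. By (1), the space $\cl_\cg(\Sigma)$ has a basis that depends continuously on $\Sigma$, which gives (2).

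Extend $\cg$ to a tournament. By (1), equation \eqref{eq:lyap} defines a homeomorphism between $\PD_n$ and the stable matrices supported on this tournament. Thus $\cm_\cg$ is closed in $\PD_n$ and homeomorphic to the open set of stable matrices in $\rr^E$. That set is connected: move from $M$ to $M-tI$ with $t$ large, and then linearly to $-tI$. The same applies to $\hh$. In the situation of (3), invariance of domain shows that $\cm_\cg$ is open in $\cm_\hh$. As it is also closed and non-empty, the two are equal.
\end{proof}

We now make one coordinate infinitely fast. This is the standard elimination of a fast variable in singular perturbation theory \cite{KKO}; we include the short proof.

\begin{lemma}\label{lem:fast}
Let $q\in V$ and $U=V\setminus\{q\}$. Let $N\in\rr^{U\times U}$ and $\beta,\rho\in\rr^U$ be such that $N+\beta\rho^T$ is stable. Let $\Sigma'$ be the covariance matrix for the drift $N+\beta\rho^T$ and the volatility matrix
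\[
 C'=\begin{pmatrix}I&\beta\end{pmatrix}C\begin{pmatrix}I&\beta\end{pmatrix}^T .
\]
Suppose that $\beta_t\to\beta$ and $\rho_t\to\rho$ as $t\to\infty$. Put $\theta=\sqrt{2/c_{qq}}$ and $D_t=I\oplus\theta\sqrt t$, and let
\[
 M_t=\begin{pmatrix}N&t\beta_t\\ \rho_t^T&-t\end{pmatrix},\qquad
 \widetilde M_t=D_tM_tD_t^{-1}=\begin{pmatrix}N&\theta^{-1}\sqrt t\,\beta_t\\ \theta\sqrt t\,\rho_t^T&-t\end{pmatrix}.
\]
Then $M_t$ is stable for large $t$, and its covariance matrix $\Sigma_t$ satisfies $\widetilde\Sigma_t:=D_t\Sigma_tD_t\to\Sigma'\oplus1$.
\end{lemma}

\begin{proof}
Write $\Sigma_t=\left(\begin{smallmatrix}P&u/t\\u^T/t&w/t\end{smallmatrix}\right)$. Equation \eqref{eq:lyap} becomes the square linear system
\begin{align*}
 NP+PN^T+\beta_tu^T+u\beta_t^T+C_U&=0,\\
 Nu/t+\beta_tw+P\rho_t-u+C_{U,q}&=0,\\
 2\rho_t^Tu/t-2w+c_{qq}&=0
\end{align*}
for $(P,u,w)$. Its coefficients converge as $t\to\infty$. In the limiting system, the last two equations give $w=c_{qq}/2$ and $u=P\rho+\beta c_{qq}/2+C_{U,q}$. The first then reads
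\[
 (N+\beta\rho^T)P+P(N+\beta\rho^T)^T+C'=0 .
\]
So the limiting system has a unique solution, with $P=\Sigma'$, and the solutions for large $t$ exist and converge to it. Therefore $\widetilde\Sigma_t\to\Sigma'\oplus1$. In particular $\Sigma_t$ is eventually positive definite, and $M_t$ is stable.
\end{proof}

We say that the triple $(N,\beta,\rho)$ \emph{produces} $\Sigma'$. It is \emph{supported on} a graph if $\left(\begin{smallmatrix}N&\beta\\ \rho^T&-1\end{smallmatrix}\right)$ is. If $M_t$ is supported on $\hh$ and $\cm_\hh\subseteq\cm_\cg$, then \eqref{eq:member} and \eqref{eq:scale} give
\begin{equation}\label{eq:key}
 \widetilde M_t\in\cl_\cg(\widetilde\Sigma_t).
\end{equation}

The first application extends results of \cite[Section~4.2]{ABHM} to arbitrary $C$.

\begin{proposition}\label{prop:restrict}
Let $\cg$ be simple and $\cm_\hh\subseteq\cm_\cg$. Then $\cm_{\hh[U]}\subseteq\cm_{\cg[U]}$ for all $U\subseteq V$, and the skeleton of $\hh$ is contained in that of $\cg$.
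\end{proposition}

\begin{proof}
It suffices to delete one vertex $q$. Let $\Sigma'\in\cm_{\hh-q}$ have drift $N$, and take $\beta_t=\rho_t=0$. Diagonal matrices lie in $\cl_\cg$, so \eqref{eq:key} gives $N\oplus0\in\cl_\cg(\widetilde\Sigma_t)$. By Lemma~\ref{lem:basic}(2), $N\oplus0\in\cl_\cg(\Sigma'\oplus1)$. The upper left block of an element of $\sk(\Sigma'\oplus1)$ lies in $\sk(\Sigma')$. Hence $N\in\cl_{\cg-q}(\Sigma')$, that is, $\Sigma'\in\cm_{\cg-q}$.

For the skeleton, take $|U|=2$. An adjacent pair has the model $\PD_2$, of dimension three, while a non-adjacent pair has a model of dimension two.
\end{proof}

\subsection{Distinguishing Models via Treks}\label{sec:treks}

A fast vertex passes dependence on, although it becomes uncorrelated with all other vertices.

\begin{lemma}\label{lem:contract}
Let $\pi$ be a $C$-trek between $u$ and $v$, and let $q\notin\{u,v\}$ be a vertex. There are a graph $\hh'$ on $V\setminus\{q\}$ and a positive definite $C'$ such that $\hh'$ has a $C'$-trek between $u$ and $v$, and every $\Sigma'\in\cm_{\hh',C'}$ is produced by a triple supported on the edges of $\pi$ and the loops.
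\end{lemma}

\begin{proof}
We choose $\beta$, depending on a number $\gamma\ne0$, and this determines $C'$ as in Lemma~\ref{lem:fast}. Except in case (b), we take $\rho=0$ and let $\hh'$ consist of the edges of $\pi$ that avoid $q$.
\begin{enumerate}
\item[(a)] If $q$ is not on $\pi$, take $\beta=0$.
\item[(b)] If $\pi$ contains $p\to q\to k$, take $\beta=\gamma\ee_k$, and obtain $\hh'$ from $\pi$ by replacing these two edges with $p\to k$. With $\rho\in\rr\ee_p$, the matrix $N+\beta\rho^T$ ranges over all matrices supported on $\hh'$. If $\pi$ has distinct tops $i,j$, then $c'_{ij}$ is a polynomial in $\gamma$ with constant term $c_{ij}\ne0$.
\item[(c)] If $\pi$ contains $k\ot q\to l$, take $\beta=\gamma(\ee_k+\ee_l)$. Then $c'_{kl}=c_{kl}+\gamma(c_{kq}+c_{ql})+\gamma^2c_{qq}$.
\item[(d)] If $\pi$ has distinct tops $q$ and $l$, and $k$ is the child of $q$ on $\pi$, take $\beta=\gamma\ee_k$. Then $c'_{kl}=c_{kl}+\gamma c_{ql}$.
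\end{enumerate}
These cases are exhaustive. In each of them, for all but finitely many $\gamma$, the remaining vertices of $\pi$ form a $C'$-trek in $\hh'$.
\end{proof}

Let $\cz_{\hh,C}$ be the closure in $\PD_n$ of $\{D\Sigma D:\Sigma\in\cm_{\hh,C},\ D\text{ positive diagonal}\}$.

\begin{lemma}\label{lem:trek}
If $\hh$ has a $C$-trek between $u$ and $v$, then $\cz_{\hh,C}$ contains $I+s(\ee_u\ee_v^T+\ee_v\ee_u^T)$ for some $s\ne0$. In particular, $\sigma_{uv}$ does not vanish identically on $\cm_{\hh,C}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $n=2$. Either $u$ and $v$ are adjacent and the model is $\PD_2$, or $c_{uv}\ne0$ and the drift $-I/2$ shows that $C$ lies in the model. In both cases we rescale a non-diagonal member of the model to unit diagonal.

For $n>2$, apply Lemma~\ref{lem:contract} to any $q\notin\{u,v\}$. By Lemma~\ref{lem:fast}, $\Sigma'\oplus1\in\cz_{\hh,C}$ for all $\Sigma'\in\cm_{\hh',C'}$, and hence for all $\Sigma'\in\cz_{\hh',C'}$. Now apply the induction hypothesis to $\hh'$ and $C'$.
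\end{proof}

\begin{lemma}\label{lem:neighbor}
Let $\cg$ be simple and $\cm_\hh\subseteq\cm_\cg$. Let $e$ be an edge of $\hh$ that is not in $\cg$, with endpoints $q$ and $u$ in either order, and let $v\notin\{q,u\}$. Suppose that $\hh$ has a $C$-trek $\pi$ between $v$ and $u$ whose edges at $q$, except possibly $e$, all belong to $\cg$. Then $v$ and $q$ are adjacent in $\cg$.
\end{lemma}

The condition on the edges at $q$ is vacuous if $\pi$ avoids $q$.

\begin{proof}
Take $\hh'$ and $C'$ from Lemma~\ref{lem:contract}. Let $\Sigma'\in\cm_{\hh',C'}$ be produced by a triple $(N,\beta,\rho)$ supported on $\pi$. Obtain $\beta_t,\rho_t$ from $\beta,\rho$ by adding $t^{-1/4}$ to the coordinate that corresponds to $e$. Then $M_t$ is supported on $\hh$, so \eqref{eq:key} holds.

Remove from $\widetilde M_t$ all entries that are allowed by $\cg$. What remains still lies in $\cl_\cg(\widetilde\Sigma_t)$. It is the sum of a bounded matrix, which comes from $N$, and $\kappa_t\one_e$ with $|\kappa_t|\to\infty$. Divide by $\kappa_t$ and pass to the limit to get $\one_e\in\cl_\cg(\Sigma'\oplus1)$. By \eqref{eq:scale} and Lemma~\ref{lem:basic}(2), this extends to all $\Sigma'\in\cz_{\hh',C'}$.

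By Lemma~\ref{lem:trek}, we conclude that $\one_e\in\cl_\cg(\Sigma)$ for $\Sigma=I+s(\ee_u\ee_v^T+\ee_v\ee_u^T)$ with some $s\neq0$. So some $\Delta\in\sk(\Sigma)$ is supported on $\cg$ together with $e$, and its entry at $e$ is non-zero. The $(q,v)$ and $(q,u)$ entries of $\Delta\Sigma+\Sigma\Delta^T=0$ are
\[
 \Delta_{qv}+\Delta_{vq}+s\Delta_{qu}=0,\qquad \Delta_{qu}+\Delta_{uq}+s\Delta_{qv}=0 .
\]
If $v$ and $q$ were not adjacent, then $\Delta_{qv}=\Delta_{vq}=0$, and so $\Delta_{qu}=\Delta_{uq}=0$. But one of these is the entry at $e$.
\end{proof}

\begin{proposition}\label{prop:skeleton}
If $\cg$ is simple and $\cm_\hh=\cm_\cg$, then $\cg$ and $\hh$ have the same skeleton.
\end{proposition}

\begin{proof}
We use induction on $n$. If $\hh$ is simple, apply Proposition~\ref{prop:restrict} in both directions. Otherwise $\hh$ has a 2-cycle on two vertices $a,b$. By Proposition~\ref{prop:restrict}, $\cg$ contains exactly one of its edges. Let $e$ be the other one.

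We claim that every $v\notin\{a,b\}$ that is joined to $a$ or $b$ by a $C$-trek of $\cg$ is adjacent in $\cg$ to both. Since the models agree, Lemmas~\ref{lem:trek} and~\ref{lem:indep} show that $\hh$ also has a $C$-trek from $v$ to $a$ or $b$. Cut it at its first vertex in $\{a,b\}$ to get a trek $\pi$. After renaming, $\pi$ ends in $a$ and avoids $b$. Lemma~\ref{lem:neighbor} with $q=b$ shows that $v$ is adjacent to $b$. To see that $v$ is adjacent to $a$, let $p$ be the vertex before $a$ on $\pi$.
\begin{itemize}
\item Suppose that the last step of $\pi$ is an edge $f$ that is not in $\cg$. If $p=v$, use Proposition~\ref{prop:restrict}. If not, apply Lemma~\ref{lem:neighbor} to $f$, with $q=a$ and the segment of $\pi$ from $v$ to $p$.
\item Otherwise, append $a\to b$ to $\pi$. This edge is $e$ or lies in $\cg$, so Lemma~\ref{lem:neighbor} applies to $e$, with $q=a$ and the extended trek.
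\end{itemize}
This proves the claim.

Now let $w\in\{a,b\}$ and $U=V\setminus\{w\}$, and let $\Sigma'\in\cm_{\cg-w}$ have drift $N$. Let $P$ be the set of parents of $w$ in $\cg$. Choose $r\in\rr^U$, supported on $P$, such that $g=-\Sigma'r-C_{U,w}$ vanishes on $P$. This is possible because $\Sigma'_P$ is invertible. If $v\in U$ is not adjacent to $w$, the claim gives $C_{\an(v),\an(w)}=0$. Then $c_{vw}=0$, and $\Sigma'_{v,P}=0$ by Lemma~\ref{lem:indep}, so $g_v=0$. Thus $g$ is supported on the children of $w$, and the drift
\[
 \begin{pmatrix}N&g\\ r^T&-c_{ww}/2\end{pmatrix}
\]
shows that $\Sigma'\oplus1\in\cm_\cg=\cm_\hh$. The $U\times U$ block of the Lyapunov equation for $\hh$ now gives $\Sigma'\in\cm_{\hh-w}$.

Together with Proposition~\ref{prop:restrict}, this shows that $\cm_{\cg-w}=\cm_{\hh-w}$ for $w=a$ and for $w=b$. By induction, the skeletons agree on all pairs other than $\{a,b\}$. That pair is adjacent in both graphs.
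\end{proof}

\subsection{Distinguishing Almost-Complete Graphs}\label{sec:almost}

Let $\ct$ be a tournament with a distinguished edge $e=a\to b$. By Lemma~\ref{lem:basic}(1), for each positive definite $\Sigma$ there is a unique
\[
 \Delta_\ct(\Sigma)\in\sk(\Sigma)\quad\text{such that}\quad \Delta_\ct(\Sigma)-\one_{\bar e}\ \text{ is supported on }\ct .
\]
It depends smoothly on $\Sigma$. If $a,b\in U$ and $\Sigma=\Sigma_U\oplus\Sigma''$, then uniqueness gives $\Delta_\ct(\Sigma)=\Delta_{\ct[U]}(\Sigma_U)\oplus0$.

\begin{lemma}\label{lem:rows}
If $v\in\de(e)$, then for some $\Sigma$ the row $v$ of $\Delta_\ct(\Sigma)$ has a non-zero off-diagonal entry. If $v\in\an(e)$, the same holds for the column $v$.
\end{lemma}

\begin{proof}
Every $\Delta\in\sk(\Sigma)$ has $(\Delta\Sigma)_{vv}=0$, so a row that vanishes off the diagonal is zero. It therefore suffices to make row $v$ non-zero. We use induction on the length of a shortest directed path from $\{a,b\}$ to $v$. For $v\in\{a,b\}$, note that $\Delta_\ct(I)=\one_{\bar e}-\one_e$.

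Otherwise, let $p$ be the predecessor of $v$ on a shortest path. By induction there is $\Sigma'$ such that row $p$ of $\Delta=\Delta_{\ct-v}(\Sigma')$ is non-zero. Choose a vector $s$ with $(\Delta s)_p\ne0$, and put $\Sigma(\varepsilon)=\left(\begin{smallmatrix}\Sigma'&\varepsilon s\\ \varepsilon s^T&1\end{smallmatrix}\right)$. Let $r^T$ and $g$ be the derivatives at $\varepsilon=0$ of the off-diagonal parts of row $v$ and column $v$ of $\Delta_\ct(\Sigma(\varepsilon))$. Then $r$ is supported on the parents of $v$, and $g$ on its children. Differentiating the equation that defines $\sk(\Sigma(\varepsilon))$ gives
\[
 \Delta s+g+\Sigma'r=0 .
\]
Since $g_p=0$, we have $r\ne0$. So row $v$ is non-zero for small $\varepsilon\neq0$.

For columns, observe that $\Delta\in\sk(\Sigma)$ if and only if $\Delta^T\in\sk(\Sigma^{-1})$. Apply the statement on rows to the tournament with all edges reversed.
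\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $\cg$ be a simple graph on $U\cup\{x,y\}$ in which $\{x,y\}$ is the only non-adjacent pair. Let $e$ be an edge of $\cg[U]$, and suppose that flipping $e$ gives an equivalent graph $\hh$. Then, for every positive definite $U\times U$ matrix $\Sigma$, the matrix $\Delta=\Delta_{\cg[U]}(\Sigma)$ has $\Delta_{ij}=0$ whenever $i$ is a parent of one of $x,y$ and $j$ is a child of the other.
\end{lemma}

\begin{proof}
If a point $\Sigma^*\in\cm_\hh=\cm_\cg$ has an $\hh$-supported drift with non-zero entry at $\bar e$, then \eqref{eq:member} gives $\one_{\bar e}\in\cl_\cg(\Sigma^*)$. Such points are dense in the model. By Lemma~\ref{lem:basic}(2) and \eqref{eq:scale},
\begin{equation}\label{eq:absorbed}
 \one_{\bar e}\in\cl_\cg(\Sigma^*)\quad\text{for all }\Sigma^*\in\cz_{\cg,C}.
\end{equation}
Let $\ct$ be the tournament obtained by adding $x\to y$ to $\cg$. Fix $\Sigma$ and $s_x,s_y\in\rr^U$, and put
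\[
 \Sigma(\varepsilon,\tau)=\begin{pmatrix}\Sigma&\varepsilon s_x&\varepsilon s_y\\ \varepsilon s_x^T&1&\tau\\ \varepsilon s_y^T&\tau&1\end{pmatrix}.
\]

\emph{Step 1: there are points $\Sigma(\varepsilon_k,\tau_k)\in\cz_{\cg,C}$ with $\varepsilon_k>0$ and $(\varepsilon_k,\tau_k)\to(0,0)$.}
For $\Sigma^*\in\PD_n$ and symmetric $B$, there is a unique $M$ supported on $\ct$ with $M\Sigma^*+\Sigma^*M^T+B=0$. Let $F(\Sigma^*,B)$ be its entry $m_{yx}$. The function $F$ is continuous, and for $B\in\PD_n$ it vanishes exactly when $\Sigma^*\in\cm_{\cg,B}$.

For $\Sigma^*=\Sigma(0,\tau)$ and $B=\ee_x\ee_x^T$, the solution is zero outside the $\{x,y\}$ block. There it satisfies $2m_{xx}=-1$, $m_{yx}+\tau(m_{xx}+m_{yy})=0$ and $\tau m_{yx}+m_{yy}=0$. Hence
\[
 F\bigl(\Sigma(0,\tau),\ee_x\ee_x^T\bigr)=\frac{\tau}{2(1-\tau^2)} .
\]
Let $D_\varepsilon$ be diagonal with entry $c_{xx}^{-1/2}$ at $x$ and $\varepsilon$ elsewhere, so that $D_\varepsilon CD_\varepsilon\to\ee_x\ee_x^T$ as $\varepsilon\to0$. Given $0<\tau_0<1$, for all small $\varepsilon>0$ the function $\tau\mapsto F(\Sigma(\varepsilon,\tau),D_\varepsilon CD_\varepsilon)$ changes sign on $[-\tau_0,\tau_0]$. At a zero we have $\Sigma(\varepsilon,\tau)\in D_\varepsilon\cm_{\cg,C}D_\varepsilon$ by \eqref{eq:scale}. Letting $\tau_0\to0$ completes the step.

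\emph{Step 2: expansion.}
Let $\widehat\Delta=\Delta_\ct(\Sigma(\varepsilon,\tau))$. This is a smooth function of $(\varepsilon,\tau)$ which equals $\Delta\oplus0$ when $\varepsilon=0$. For $z\in\{x,y\}$ we may therefore write $\widehat\Delta_{z,U}=\varepsilon r_z^T$ and $\widehat\Delta_{U,z}=\varepsilon g_z$, with $r_z$ and $g_z$ continuous in $(\varepsilon,\tau)$. The vector $r_z$ is supported on the set $P_z\subseteq U$ of parents of $z$ in $\cg$, and $g_z$ on $U\setminus P_z$.

At the points of Step 1, \eqref{eq:absorbed} and the uniqueness of $\widehat\Delta$ give $\widehat\Delta_{xy}=\widehat\Delta_{yx}=0$. At those points, the $(z,z)$, $(U,x)$ and $(x,y)$ blocks of the equation defining $\sk(\Sigma(\varepsilon,\tau))$ read
\begin{align*}
 \widehat\Delta_{zz}+\varepsilon^2r_z^Ts_z&=0,\\
 \widehat\Delta_Us_x+g_x+\tau g_y+\Sigma r_x+\widehat\Delta_{xx}s_x&=0,\\
 \varepsilon^2(r_x^Ts_y+r_y^Ts_x)+\tau(\widehat\Delta_{xx}+\widehat\Delta_{yy})&=0,
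\end{align*}
and the $(U,y)$ block is analogous. Insert the first equation into the others, divide the last by $\varepsilon^2$, and pass to the limit. At $(\varepsilon,\tau)=(0,0)$ we obtain
\[
 \Delta s_z+g_z+\Sigma r_z=0\quad(z=x,y),\qquad r_x^Ts_y+r_y^Ts_x=0 .
\]
Let $\Pi_z$ be the $U\times U$ matrix obtained by padding $(\Sigma_{P_z})^{-1}$ with zeros. The rows $P_z$ of the first equation give $r_z=-\Pi_z\Delta s_z$. The second then says that $s_y^T(\Pi_x\Delta+\Delta^T\Pi_y)s_x=0$. As $s_x$ and $s_y$ were arbitrary,
\[
 \Pi_x\Delta+\Delta^T\Pi_y=0 .
\]
The columns of $\Delta^T\Pi_y$ outside $P_y$ vanish, so $\Delta_{P_x,U\setminus P_y}=0$. Transposing the identity gives $\Delta_{P_y,U\setminus P_x}=0$ in the same way.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\cg$ and $\hh$ be equivalent simple graphs. Then every edge of $\cg$ that is not in $\hh$ is $C$-reversible in $\cg$.
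\end{proposition}

\begin{proof}
The skeletons agree by Proposition~\ref{prop:restrict}. Call an edge of $\cg$ \emph{flipped} if it is not in $\hh$. Parents, paths and treks all refer to $\cg$. We first establish two facts about any flipped edge $e$ with endpoints $a,b$.

\medskip\noindent
(A) \emph{If $v\notin\{a,b\}$ and $C_{\an(v),\an(e)}\ne0$, then $v$ is adjacent to both $a$ and $b$.}

\smallskip
Cut a $C$-trek from $v$ to $\{a,b\}$ at its first vertex in this set, say $a$. By Lemma~\ref{lem:neighbor}, with the roles of $\cg$ and $\hh$ exchanged, $v$ is adjacent to $b$. The edge between $v$ and $b$ is a $C$-trek that avoids $a$. By the same lemma, $v$ is adjacent to $a$.

Fact (A) gives (R2), since a neighbor of $a$ lies in $\an(e)\cup\de(e)$. It also shows that every vertex of $\an(e)\cup\de(e)$ other than $a,b$ is adjacent to both. In particular, $a$ and $b$ have the same neighbors outside $\{a,b\}$.

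\medskip\noindent
(B) \emph{Let $x,y\notin\{a,b\}$ be non-adjacent, and let each be adjacent to $a$ and $b$. Then $x$ and $y$ are both parents of $a$ and of $b$, or both children of $a$ and of $b$.}

\smallskip
No edge between $\{x,y\}$ and $\{a,b\}$ is flipped, because its endpoints have different neighbors. By Proposition~\ref{prop:restrict}, Lemma~\ref{lem:bilinear} applies to $\cg[\{a,b,x,y\}]$. For $\Sigma=\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$ with $0<s<1$, the space $\sk(\Sigma)$ is spanned by $\left(\begin{smallmatrix}-s&1\\-1&s\end{smallmatrix}\right)$, which has no zero entry. So if $x$ has a parent in $\{a,b\}$, then $y$ has no child there. Then $y$ has a parent there, and $x$ has no child there either. The same holds with $x$ and $y$ exchanged, which proves (B).

\medskip
Suppose now that (R1) fails for a flipped edge $e$ and vertices $x\in\an(e)$, $y\in\de(e)$. By (A) and (B), the vertices $x,y$ are both parents or both children of the two endpoints of $e$.

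We first exclude the case of parents. Call $(e,x,y)$ \emph{bad} if $e$ is flipped, $x$ and $y$ are non-adjacent parents of both endpoints $a,b$ of $e$, and $y\in\de(e)$. Its \emph{length} is the length of a shortest directed path from $\{a,b\}$ to $y$. Choose a bad triple of least length, with a shortest path
\[
 q_0\to q_1\to\dots\to q_m\to y,\qquad q_0\in\{a,b\}.
\]
We have $m\ge1$ because $\cg$ is simple. No $q_i$ equals $x$, or else $(e,y,x)$ would be a shorter bad triple. Put $U=\{a,b,q_1,\dots,q_m\}$. We check three properties.

\begin{enumerate}
\item[(i)] \emph{The only non-adjacent pair in $U\cup\{x,y\}$ is $\{x,y\}$.} By (A), each $q_i$ with $i\ge1$ is adjacent to $a$ and $b$. If such a $q_i$ is not adjacent to $z\in\{x,y\}$, then (B) shows that $(e,z,q_i)$ is a shorter bad triple. Suppose that $q_i$ is not adjacent to $q_j$, where $1\le j<i$. Since $i\ge2$ and the path is shortest, $q_i$ is a parent of $a$ and $b$. By (B), $(e,q_j,q_i)$ is a shorter bad triple.
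\item[(ii)] \emph{Every vertex of $U\setminus\{q_m\}$ is a child of $x$.} This holds for $a$ and $b$. An edge $q_i\to x$ with $1\le i<m$ would make $(e,y,x)$ a shorter bad triple.
\item[(iii)] \emph{The only flipped edge in $U\cup\{x,y\}$ is $e$.} An edge between $\{x,y\}$ and $U$ has endpoints with different neighbors, so it is not flipped. Let $f\ne e$ be a flipped edge inside $U$. By (ii), one of its endpoints is a child of $x$. By (B), $x$ and $y$ are therefore parents of both endpoints. One endpoint is $q_j$ with $j\ge1$, so $(f,x,y)$ is a shorter bad triple.
\end{enumerate}

By (i), (iii) and Proposition~\ref{prop:restrict}, Lemma~\ref{lem:bilinear} applies to $\cg[U\cup\{x,y\}]$. The vertex $q_m$ is a parent of $y$. So, by (ii), row $q_m$ of $\Delta_{\cg[U]}(\Sigma)$ vanishes off the diagonal for every $\Sigma$. But $q_m$ is a descendant of $e$ in $\cg[U]$, which contradicts Lemma~\ref{lem:rows}.

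It remains to exclude non-adjacent common children of which one is an ancestor of $e$. The argument above used only the adjacency consequences of (A), fact (B), and the conclusions of Lemmas~\ref{lem:rows} and~\ref{lem:bilinear}. All of these are unchanged when we interchange parents with children, ancestors with descendants, and rows with columns. So the same argument applies, and it ends in a contradiction with the column statement of Lemma~\ref{lem:rows}.
\end{proof}

\subsection{Equivalence Under Flips of Reversible Edges}\label{sec:suff}

As in \cite[Section~4.3]{ABHM}, we justify a flip by exhibiting a suitably supported element of $\sk(\Sigma)$. Here it is built from the regression of a clique on its ancestors.

\begin{lemma}\label{lem:kernel}
Let $e$ be a $C$-reversible edge of a simple graph $\cg$. Put $A=\an(e)$ and $R=V\setminus(\an(e)\cup\de(e))$. Every $\Sigma\in\cm_\cg$ has $\Sigma_{R,A}=0$, and every $\Sigma\in\PD_n$ with $\Sigma_{R,A}=0$ has $\one_{\bar e}\in\cl_\cg(\Sigma)$.
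\end{lemma}

\begin{proof}
The first claim follows from (R2) and Lemma~\ref{lem:indep}. For the second, let
\[
 Q=\an(e)\cap\de(e),\qquad P=A\setminus Q,\qquad S=\de(e)\setminus Q .
\]
No edge leads from $Q$ to $P$ or from $S$ to $A$. By (R1), $\cg[Q]$ is therefore a tournament, and $\cg$ contains all edges from $P$ to $Q$ and all edges from $A$ to $S$.

Let $\Omega=\Sigma_Q-\Sigma_{Q,P}\Sigma_P^{-1}\Sigma_{P,Q}$, which is positive definite. Write $\Delta_{\cg[Q]}(\Omega)=\Omega W$ with $W$ skew-symmetric. Let $Z$ be the $V\times Q$ matrix whose rows $Q$ form the identity, whose rows $P$ form $-\Sigma_P^{-1}\Sigma_{P,Q}$, and whose other rows vanish. Then
\[
 \Delta=\Sigma ZWZ^T\in\sk(\Sigma).
\]
The columns of $\Delta$ outside $A$ vanish. The matrix $\Sigma Z$ has zero rows on $P$ by construction, and on $R$ because $\Sigma_{R,A}=0$. Its rows $Q$ form $\Omega$. So $\Delta$ is non-zero only in the blocks $Q\times P$, $S\times A$ and $Q\times Q$, and the last block equals $\Delta_{\cg[Q]}(\Omega)$. Hence $\Delta-\one_{\bar e}$ is supported on $\cg$.
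\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $\cg$ be simple. Let $\hh$ have the same skeleton, and suppose that every edge of $\hh$ outside $\cg$ is the reversal of a $C$-reversible edge of $\cg$. Then $\cm_\hh=\cm_\cg$.
\end{proposition}

\begin{proof}
First let $\hh$ be simple, and let $\Sigma\in\cm_\cg$. Lemma~\ref{lem:kernel} gives $\cl_\hh(\Sigma)\subseteq\cl_\cg(\Sigma)$. The dimensions agree, so the spaces are equal, and $\Sigma\in\cm_\hh$ by \eqref{eq:member}. Now $\cm_\cg=\cm_\hh$ follows from Lemma~\ref{lem:basic}(3).

In general, every simple subgraph of $\hh$ with the same skeleton is equivalent to $\cg$ by the first case. Thus $\cm_\cg\subseteq\cm_\hh$. Any $C$-trek of $\hh$ lies in one of these subgraphs. By Lemmas~\ref{lem:trek} and~\ref{lem:indep}, every covariance $\sigma_{uv}$ that vanishes on $\cm_\cg$ therefore vanishes on $\cm_\hh$. So Lemma~\ref{lem:kernel} applies to every $\Sigma\in\cm_\hh$ and every $C$-reversible edge. It gives $\cl_\hh(\Sigma)\subseteq\cl_\cg(\Sigma)$, and hence $\Sigma\in\cm_\cg$.
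\end{proof}

\subsection{Proofs of the Main Theorems}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Proposition~\ref{prop:sufficient}. Suppose that $\cm_\hh=\cm_\cg$. The skeletons agree by Proposition~\ref{prop:skeleton}, so an edge of $\hh$ outside $\cg$ has the form $\bar e$ with $e$ in $\cg$. Choose a simple subgraph $\hh'$ of $\hh$ that has the same skeleton and contains $\bar e$. Then $\cm_{\hh'}\subseteq\cm_\cg$, with equality by Lemma~\ref{lem:basic}(3). By Proposition~\ref{prop:necessary}, $e$ is $C$-reversible.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:count} and~\ref{cor:flips}]
Each $C$-reversible edge can be kept, flipped or doubled, which gives the counts. For one edge $e$, three graph searches find $\an(e)$, $\de(e)$ and the ancestors of the remaining vertices. So (R1) and (R2) can be checked in time $O(n^2)$ per edge.

In Corollary~\ref{cor:flips}, all intermediate graphs are equivalent to $\cg$ by Theorem~\ref{thm:main}. The theorem, applied to two consecutive graphs, shows that each step flips a $C$-reversible edge. For DAGs, pass from a topological order of $\cg$ to one of $\hh$ by transpositions of consecutive vertices, transposing each pair at most once. Orient the skeleton by the current order. Each transposition flips at most one edge, and the endpoints of that edge are consecutive in the order, as required.
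\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
Necessity is Proposition~\ref{prop:restrict}. Conversely, suppose that the small induced subgraphs are equivalent. Then the skeletons agree. Let $e=a\to b$ be an edge of $\cg$ that is not in $\hh$. By Theorem~\ref{thm:main}, $e$ is $C$-reversible in every induced subgraph on at most four vertices that contains it. We show that it is $C$-reversible in $\cg$.

Let $B$ consist of $a$, $b$ and their neighbors. By (R1) on three vertices, each member of $B\setminus\{a,b\}$ is adjacent to both $a$ and $b$. Since $\cg$ is acyclic, each $p\in B\cap\an(e)$ is equal to $b$ or a parent of $b$. If $x\to p$ for such a $p$, then (R1) on $\{a,b,p,x\}$ gives $x\in B$. Hence $\an(e)\subseteq B$. In the same way $\de(e)\subseteq B$, and each descendant of $e$ is equal to $a$ or a child of $a$. So (R1) for $x\in\an(e)$ and $y\in\de(e)$ follows from (R1) on $\{a,b,x,y\}$.

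There is no edge $p\to v$ with $p\in B$ and $v\notin B$. Indeed, on $\{a,b,p,v\}$ the vertex $v$ would either be a descendant of $e$, violating (R1), or share the ancestor $p$ with $e$, violating (R2). So all ancestors $u$ of a vertex outside $B$ lie outside $B$. For such $u$ and $z\in\an(e)$, condition (R2) on $\{a,b,u,z\}$ gives $c_{uz}=0$. This is (R2) in $\cg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Put $m=n-4$. Place $a,b$ on level $0$, a vertex $q_i$ on level $i$ for $1\le i\le m$, and $x,y$ on level $m+1$. Join all vertices on different levels. Direct an edge upwards if the levels are consecutive, and downwards otherwise. Add $e=a\to b$ to get $\cg$, and add $\bar e$ instead to get $\hh$.

The vertices $x\in\an(e)$ and $y\in\de(e)$ are not adjacent, so $\cm_\cg\ne\cm_\hh$. Deleting $a$ or $b$ makes the graphs equal, and deleting $x$ or $y$ leaves tournaments. After deleting $q_i$, the descendants of $e$ lie on levels below $i$, and these vertices are adjacent to all others. Then (R1) holds and (R2) is vacuous. Smaller subgraphs are covered by Proposition~\ref{prop:restrict}.
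\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twocycle}]
Let $\hh$ be $\cg$ plus $\bar e$. By \cite[Lemma~4.3]{DHADH}, $\hh$ fails to be generically identifiable if and only if, for every $\Sigma\in\cm_\hh$, some non-zero element of $\sk(\Sigma)$ is supported on $\hh$. By Lemma~\ref{lem:basic}(1), this means that $\one_{\bar e}\in\cl_\cg(\Sigma)$ for all $\Sigma\in\cm_\hh$. If this holds, then $\cm_\hh=\cm_\cg$ by \eqref{eq:member}, so $e$ is $C$-reversible by Theorem~\ref{thm:main}. The converse follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{Hardness for Two Non-Simple Graphs}\label{sec:hard}

Let $\Gamma$ be the loopless digraph whose \emph{arcs} are the ordered pairs that are not edges or loops of $\cg$. Its 2-cycles are the non-adjacent pairs of $\cg$. A \emph{weighting} of $\Gamma$ is a real matrix $X$ with $X_{ij}=0$ unless $i\to j$ is an arc. We write $X_f$ for the weight of an arc $f$.

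\begin{lemma}\label{lem:dual}
Suppose that $\Gamma$ has exactly one 2-cycle, and let $\hh$ be obtained by adding an arc $f$ of $\Gamma$ to $\cg$. Then $\cm_\cg\ne\cm_\hh$ if and only if $\Gamma$ has a weighting $X$ with $X_f\ne0$ that is diagonalizable over $\rr$.
\end{lemma}

\begin{proof}
A symmetric matrix $Y$ is orthogonal to $M\Sigma+\Sigma M^T$ for all $M\in\rr^E$ exactly when $\Sigma Y$ is a weighting of $\Gamma$. Let $\mathcal N(\Sigma)$ be the space of weightings $X$ for which $\Sigma^{-1}X$ is symmetric. Then $\Sigma\notin\cm_\cg$ if and only if $\tr(\Sigma^{-1}XC)\ne0$ for some $X\in\mathcal N(\Sigma)$. The same holds for $\hh$ with the extra condition $X_f=0$. Every $X\in\mathcal N(\Sigma)$ is similar to the symmetric matrix $\Sigma^{-1/2}X\Sigma^{1/2}$. Any $\Sigma\in\cm_\hh\setminus\cm_\cg$ thus yields a weighting as in the statement.

Conversely, let $X=P^{-1}\Lambda P$ be a weighting with $X_f\ne0$, where $P$ is real and $\Lambda$ is real diagonal. For a positive diagonal matrix $\Omega$, put $\Sigma^{-1}=P^T\Omega P$. Then $X\in\mathcal N(\Sigma)$ and
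\[
 \tr(\Sigma^{-1}XC)=\sum_i\Omega_{ii}\Lambda_{ii}(PCP^T)_{ii}.
\]
Since $\Lambda\ne0$ and $(PCP^T)_{ii}>0$, we can choose $\Omega$ so that this is non-zero. Then $\Sigma\notin\cm_\cg$.

Let the 2-cycle of $\Gamma$ be on $x,y$. Every non-zero $X'\in\mathcal N(\Sigma)$ satisfies $2X'_{xy}X'_{yx}=\tr(X'^2)>0$. So $X'\mapsto X'_{xy}$ is injective on $\mathcal N(\Sigma)$, and this space is spanned by $X$. It contains no non-zero weighting that vanishes on $f$, which shows that $\Sigma\in\cm_\hh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from unsatisfiability of formulas in conjunctive normal form, which is coNP-complete \cite{Cook}. Let the variables be $z_1,\dots,z_p$ and the clauses $K_1,\dots,K_m$. Append the trivial clauses $K_{m+i}=z_i\vee\neg z_i$ for $1\le i\le p$. Put $N=2p+m+1$ and $L=2N-2p-1$.

\emph{The construction.} The vertices of $\Gamma$ are arranged in layers $0,\dots,2N$.
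\begin{itemize}
\item A single vertex $h$ forms both layer $0$ and layer $2N$.
\item For each literal $\ell\in\{z_i,\neg z_i\}$ there are vertices $u_\ell$ in layer $2i-1$ and $w_\ell$ in layer $2i$.
\item For $1\le d\le L$, a vertex $t_d$ forms layer $2N-d$. Thus $t_L$ is in layer $2p+1$.
\end{itemize}
The \emph{short} arcs are all arcs from one layer to the next, except that from layer $2i-1$ to layer $2i$, for $1\le i\le p$, we keep only the two arcs $u_\ell\to w_\ell$. The \emph{long} arcs are
\[
 h\to t_{2j-1}\quad(1\le j\le p),\qquad
 w_\ell\to t_{2(p+r-i)-1}\quad(\ell\in\{z_i,\neg z_i\}\text{ occurs in }K_r).
\]
Each long arc ends in some $t_d$ with $1\le d\le L-2$. Let $f$ be the arc $t_L\to t_{L-1}$. It is the only arc leaving $t_L$ and the only arc entering $t_{L-1}$.

Every cycle passes through $h$ and uses at most one long arc. The cycles through $f$ are those with no long arc, and they have length $2N$. A cycle through $h\to t_{2j-1}$ has length $2j$. A cycle through a long arc for the clause $K_r$ has length $2(p+r)$, where $p<p+r<N$. In particular $\Gamma$ has exactly one 2-cycle. Since no two cycles are disjoint, every weighting $X$ satisfies
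\begin{equation}\label{eq:char}
 \det(\lambda I-X)=\lambda^{n-2N}\chi(\lambda^2),\qquad \chi(\mu)=\mu^N-\sum_{j=1}^N\gamma_j\mu^{N-j},
\end{equation}
where $\gamma_j$ is the sum, over all cycles of length $2j$, of the product of their weights.

Let $\cg$ be the complement of $\Gamma$ and let $\hh$ be $\cg$ plus $f$. By Lemma~\ref{lem:dual}, it suffices to show that the formula is satisfiable if and only if $\Gamma$ has a weighting with $X_f\ne0$ that is diagonalizable over $\rr$.

\emph{From an assignment to a weighting.} Define $\gamma_1,\dots,\gamma_N$ by $\chi(\mu)=\prod_{k=1}^N(\mu-k)$. A satisfying assignment selects the cycle of length $2N$ that passes through the vertices of the true literals. Give its arcs weight $1$, except that $X_f=\gamma_N\ne0$. Give $h\to t_{2j-1}$ the weight $\gamma_j$. For each clause $K_r$, choose a true literal and give the corresponding long arc the weight $\gamma_{p+r}$. Set all other weights to zero. Then $X$ is the direct sum of a zero matrix and a $2N\times2N$ matrix with the distinct eigenvalues $\pm\sqrt1,\dots,\pm\sqrt N$. So it is diagonalizable over $\rr$.

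\emph{From a weighting to an assignment.} Let $X$ be diagonalizable over $\rr$ with $X_f\ne0$. Then $X$ is a linear combination of the powers $X^k$ with $k\ge2$. Hence there is a walk from $t_L$ to $t_{L-1}$ of length at least two along arcs of non-zero weight. It starts and ends with $f$, so $f$ lies on a cycle of arcs of non-zero weight.

Let $X_k$ be the block of $X$ with rows in layer $k$ and columns in layer $k+1$, for $0\le k<2N$. The cycle just found shows that every $X_k$ is non-zero. Order the rows of $X$ by the layers $0,\dots,2N-1$ and its columns by the layers $1,\dots,2N$. Then $X$ is block triangular with diagonal blocks $X_k$, so
\[
 \rank X\ \ge\ \sum_{k=0}^{2N-1}\rank X_k\ \ge\ 2N .
\]
The rank of a diagonalizable matrix is the number of its non-zero eigenvalues, which is at most $2N$ by \eqref{eq:char}. So equality holds throughout, with two consequences.

First, every $X_k$ has rank one. The block $X_{2i-1}$ is a diagonal $2\times2$ matrix for $1\le i\le p$. So exactly one literal $\ell\in\{z_i,\neg z_i\}$ has a non-zero weight on $u_\ell\to w_\ell$, and we declare this literal true.

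Second, $X$ has $2N$ non-zero real eigenvalues. All roots of $\chi$ are therefore positive, and every $\gamma_j$ is non-zero. As $\gamma_{p+r}\ne0$, some cycle of length $2(p+r)$ has only non-zero weights. It uses a long arc that leaves $w_\ell$ for a literal $\ell$ of $K_r$, and it can enter $w_\ell$ only through $u_\ell\to w_\ell$. Thus $\ell$ is true, and every clause is satisfied.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Cycles and noise as sources of identifiability}

By Theorem~\ref{thm:main}, the model of a simple graph determines the skeleton and the orientation of every edge that is not $C$-reversible. It says nothing about the orientation of the others. An edge on a directed cycle is determined unless its whole strongly connected component is a tournament. Correlated noise can only help, since further non-zero entries in $C$ make (R2) harder to satisfy. Two simple graphs that are equivalent for some $C$ are thus equivalent for all diagonal $C$.

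\subsection{Inclusion of models}

Greedy equivalence search for Bayesian networks relies on the fact that every inclusion of models is realized by edge additions and covered edge flips \cite{GES}. The analogous statement fails for simple cyclic Lyapunov models. Let $C=I$ and consider
\[
 \cg:\ 1\to2,\ 2\to3,\ 1\to3,\ 4\to3,\qquad\qquad
 \hh:\ 1\to2,\ 2\to3,\ 3\to1,\ 4\to1,\ 4\to3 .
\]
Every $\Sigma\in\cm_\cg$ has $\sigma_{14}=\sigma_{24}=0$. Solve \eqref{eq:lyap} on the tournament formed by $\hh$ and $4\to2$. The $(2,4)$ entry reads $m_{24}\sigma_{44}=0$, so $\cm_\cg\subseteq\cm_\hh$. However, $\hh$ has no reversible edge, and $1\to3$ is not reversible in $\cg$. So $\hh$ cannot be reached from $\cg$ by flips of reversible edges and one edge addition.

\begin{problem}
Characterize the pairs of simple graphs with $\cm_{\cg,C}\subseteq\cm_{\hh,C}$.
\end{problem}

\subsection{Graphs with 2-cycles}

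For two non-simple graphs we have proved a lower bound on the complexity, and not a characterization. The bound concerns exact equality of models, which is the notion of equivalence used in \cite{ABHM}. The model of a non-simple graph need not be closed in $\PD_n$, and Theorem~\ref{thm:hard} does not rule out an efficient criterion for the coarser relation of having the same closure.

\begin{problem}
Decide when the models of two arbitrary directed graphs have the same closure in $\PD_n$.
\end{problem}

A first step would be a graphical formula for the dimension of such a model. Corollary~\ref{cor:twocycle} supplies one when there is a single 2-cycle.

\begin{thebibliography}{99}

\bibitem{ABHM}
C.~Am\'endola, T.~Boege, B.~Hollering and P.~Misra (2025).
Structural identifiability of graphical continuous Lyapunov models.
arXiv:2510.04985.

\bibitem{Chickering}
D.~M.~Chickering (1995).
A transformational characterization of equivalent Bayesian network structures.
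In \emph{Proceedings of the 11th Conference on Uncertainty in Artificial Intelligence}, 87--98.

\bibitem{GES}
D.~M.~Chickering (2002).
Optimal structure identification with greedy search.
\emph{J. Mach. Learn. Res.} \textbf{3}, 507--554.

\bibitem{Cook}
S.~A.~Cook (1971).
The complexity of theorem-proving procedures.
In \emph{Proceedings of the 3rd ACM Symposium on Theory of Computing}, 151--158.

\bibitem{DHADH}
P.~Dettling, R.~Homs, C.~Am\'endola, M.~Drton and N.~R.~Hansen (2023).
Identifiability in continuous Lyapunov models.
\emph{SIAM J. Matrix Anal. Appl.} \textbf{44}, 1799--1821.

\bibitem{Fitch}
K.~E.~Fitch (2019).
Learning directed graphical models from Gaussian data.
arXiv:1906.08050.

\bibitem{GS}
A.~L.~Garcez Vicente and S.~Salehkaleybar (2026).
Identifiability from stationary covariance in linear SDEs with reciprocal interactions and latent variables.
arXiv:2610.31310.

\bibitem{Hansen}
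N.~R.~Hansen (2025).
A trek rule for the Lyapunov equation.
\emph{Algebr. Stat.} \textbf{16}, 95--112.

\bibitem{KKO}
P.~V.~Kokotovi\'c, H.~K.~Khalil and J.~O'Reilly (1986).
\emph{Singular Perturbation Methods in Control: Analysis and Design}.
Academic Press.

\bibitem{LR}
Q.~Luo and E.~Robeva (2026).
Structural identifiability in non-Gaussian graphical discrete Lyapunov models.
arXiv:2610.25935.

\bibitem{RH}
C.~O.~Recke and N.~R.~Hansen (2026).
Identifiability and estimation in continuous Lyapunov models.
arXiv:2603.17142.

\bibitem{SD}
R.~Schwank and M.~Drton (2026).
Fingerprints of feedback cycles in stationary diffusions.
arXiv:2611.11288.

\bibitem{VH}
G.~Varando and N.~R.~Hansen (2020).
Graphical continuous Lyapunov models.
In \emph{Proceedings of the 36th Conference on Uncertainty in Artificial Intelligence}, PMLR \textbf{124}, 989--998.

\bibitem{VP}
T.~Verma and J.~Pearl (1990).
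Equivalence and synthesis of causal models.
In \emph{Proceedings of the 6th Conference on Uncertainty in Artificial Intelligence}, 255--270.

\end{thebibliography}

\end{document}
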